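# Self-dual codes from two systems of crosscaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreck and Puppe proved, by bordism theory and surgery, that every binary self-dual code comes from an involution on an orientable 3-manifold with the maximal number of isolated fixed points. We give a short, direct construction. The columns of a generator matrix $(I\mid A)$ form two orthonormal bases. We draw them as two systems of crosscaps on one surface and read the picture as a Heegaard diagram. Maximality is then automatic. We also show that an involution is a Spin-involution if and only if its code is doubly even, so the same construction proves the doubly even version of the theorem.

## 1. Introduction

Manifolds and involutions are smooth, and (co)homology has coefficients in $\mathbb F_2$. A *self-dual code* of length $k>0$ is a subspace $C\subset\mathbb F_2^k$ with $C=C^\perp$ for the dot product. Its length is even, $k=2r$. It is *doubly even* if the weight $|c|$, the number of nonzero coordinates, is divisible by 4 for every $c\in C$.

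Let $\tau$ be an involution of a closed connected 3-manifold $M$ with finitely many fixed points $x_1,\dots,x_k$, where $k>0$. Choose disjoint balls $D_i$ around them on which $\tau=-\mathrm{id}$, and put
$$W=\Big(M\setminus\bigcup_i \operatorname{int}D_i\Big)\Big/\tau .$$
The boundary of $W$ consists of $k$ projective planes, so $H_1(\partial W)=\mathbb F_2^k$. The *code of the involution* is
$$C(M,\tau)=\ker\big(H_1(\partial W)\to H_1(W)\big)=\operatorname{im}\big(\partial: H_2(W,\partial W)\to H_1(\partial W)\big).$$

This code is self-dual. Indeed, the image of $H^1(W)\to H^1(\partial W)=\mathbb F_2^k$ equals $C(M,\tau)^\perp$ by the first description, and it equals $C(M,\tau)$ by the second description and Poincaré–Lefschetz duality. Since $H^j_{\mathbb Z/2}(D_i,\partial D_i)=0$ for $j\le2$, the code is also the image of $H^1_{\mathbb Z/2}(M)\to H^1_{\mathbb Z/2}(M^\tau)$. This is Puppe's original definition [P].

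Smith's inequality [B, Chapter III] states that
$$k\le \sum_j\dim H_j(M).$$
The involution is *maximal* if equality holds.

**Theorem 1.** *Every self-dual code of length $2r$ is the code of a maximal involution on a closed connected orientable 3-manifold $M$. One can take $M$ to be the union of two invariant handlebodies of genus $r-1$, glued along their boundaries.*

Maximality forces $\dim H_1(M)=r-1$, so this genus is the least possible.

For oriented $M$, Kreck and Puppe call $\tau$ a *Spin-involution* if the Kummer-type resolution of $(M\times S^1)/(\tau\times\text{conjugation})$ is spin. We recall this 4-manifold in §3.

**Theorem 2.** *An involution with finite nonempty fixed set on a closed connected oriented 3-manifold is a Spin-involution if and only if its code is doubly even.*

Together, the two theorems give the following.

**Corollary 3.** *Every doubly even self-dual code is the code of a maximal Spin-involution.*

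### Previous results

The first sentence of Theorem 1 is the main theorem of Kreck and Puppe [KP, Theorem 3]. They also proved the "only if" part of Theorem 2 and Corollary 3 [KP, Theorems 4 and 6]. (All references are to the arXiv version.)

Their proof obtains $W$ as a null-bordism, using the Atiyah–Hirzebruch spectral sequence for twisted oriented bordism of $(\mathbb{RP}^\infty)^r$. It then achieves maximality by repeated surgery. The doubly even case uses quadratic refinements of $\mathrm{Pin}^-$ structures, a second spectral sequence computation in $\mathrm{Pin}^-$ bordism, and further surgery.

I know of no other proof for all codes. Chinburg and Zhang [CZ] proved an arithmetic analogue. They pointed out that the topological construction is indirect and raised the problem of constructing the 3-manifolds explicitly. Chen, Lü and Yu [CLY] obtained explicit examples from small covers, but in dimension three their codes all have minimum distance 4.

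### What is new

- The proof of Theorem 1 builds $M$ directly from a generator matrix. It uses only elementary surface and handle topology, Poincaré duality and Smith's inequality. It needs no bordism groups, no spectral sequence and no surgery to correct the homology. It also gives the optimal Heegaard genus and the explicit construction asked for in [CZ].
- The "if" part of Theorem 2 shows that *every* orientable realization of a doubly even code is Spin, whereas [KP] constructs a special one. Neither direction of our proof uses Pin structures.

No result of [KP] is used.

Lemma 4 below is a form of the theorem of McCarthy and Pinkall [MP] (see also [GP]) that every isometry of the mod 2 intersection form of a closed non-orientable surface is induced by a homeomorphism. We prove it directly. For orientable surfaces, it is standard to realize Lagrangian subspaces by handlebodies; see for example [T].

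## 2. Proof of Theorem 1

**Lemma 4.** *Let $S$ be a compact connected surface, and let $a_1,\dots,a_n\in H_1(S)$ have intersection numbers $a_i\cdot a_j=\delta_{ij}$. Then there are disjoint Möbius bands in the interior of $S$ whose cores represent $a_1,\dots,a_n$.*

*Proof.* Represent $a_1$ by an immersed curve, resolve its crossings, and join the resulting components by band sums. These operations preserve the mod 2 class and produce a simple closed curve. Since $a_1\cdot a_1=1$, a closed tubular neighbourhood $B$ of this curve is a Möbius band.

The surface $S'=S\setminus\operatorname{int}B$ is connected, because $S$ and $\partial B$ are. In the exact sequence
$$H_1(S')\to H_1(S)\to H_1(B,\partial B)=\mathbb F_2,$$
the second map is intersection with $a_1$. So $a_2,\dots,a_n$ lift to $H_1(S')$, with the same intersection numbers. Apply induction to $S'$. ∎

Now let $C$ be a self-dual code of length $2r$.

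**Step 1: two orthonormal bases.** After renumbering the coordinates, $C$ is the row space of a matrix $(I\mid A)$ with $A$ square. Self-duality gives $AA^{T}=I$, and hence $A^{T}A=I$. So the columns of $(I\mid A)$ form two orthonormal bases $v_1,\dots,v_r$ and $v_{r+1},\dots,v_{2r}$ of $\mathbb F_2^r$. Moreover,
$$C=C^\perp=\Big\{c\in\mathbb F_2^{2r}:\ \sum_i c_iv_i=0\Big\}.\tag{1}$$

**Step 2: the manifold $W$.** Let $S$ be the sphere with $r$ crosscaps, so that $H_1(S)=\mathbb F_2^r$ with the dot product. By Lemma 4 there are disjoint Möbius bands
$$B_1,\dots,B_r\subset S\times\{0\},\qquad B_{r+1},\dots,B_{2r}\subset S\times\{1\},$$
with the core of $B_i$ representing $v_i$. In each copy of $S$, the complement of the open bands is connected, has $r$ boundary circles and has Euler characteristic $\chi(S)=2-r$. It is therefore a sphere with $r$ holes.

Attach a 2-handle to $S\times[0,1]$ along each of the two-sided curves $\partial B_i$. This turns each end into $r$ projective planes and one sphere. Fill the two spheres with balls and call the result $W$. Its boundary consists of $2r$ projective planes, and the core of $B_i$ generates the first homology of the $i$-th one.

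Each attaching curve $\partial B_i$ bounds mod 2, so $H_1(W)=H_1(S)$. The map $H_1(\partial W)\to H_1(W)$ is thus $c\mapsto\sum c_iv_i$. By (1), its kernel is $C$.

**Step 3: the involution.** As in [KP], pass to the orientation double cover of $W$. It is connected, and its boundary consists of $2r$ spheres on which the deck transformation is antipodal. Fill each sphere with a ball and extend the deck transformation by $-\mathrm{id}$. This gives a closed connected orientable manifold $M$ with an involution $\tau$ having exactly $2r$ fixed points. By Step 2, $C(M,\tau)=C$.

**Step 4: maximality.** The preimage of $S\times\{\tfrac12\}$ in $M$ is the orientation cover of $S$, which has genus $r-1$. It cuts $M$ into two invariant halves. Each half is obtained from a collar of this surface by attaching only 2- and 3-handles. Read upside down, it has only 0- and 1-handles, so it is a handlebody of genus $r-1$.

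The first homology of either handlebody surjects onto $H_1(M)$. Hence $\dim H_2(M)=\dim H_1(M)\le r-1$, and
$$\sum_j\dim H_j(M)\le 2r.$$
Smith's inequality gives equality. This proves Theorem 1. ∎

### Remark: an explicit gluing map

The proof of Lemma 4 is already constructive, but the second family of bands can also be found by Gaussian elimination. For nonzero $u\in\mathbb F_2^r$ of even weight, take a simple closed curve passing once through each crosscap in the support of $u$ and missing the others. It is two-sided, and its Dehn twist acts on $H_1(S)$ by the isometry $T_u(x)=x+(x\cdot u)u$.

The rows of $A$ have odd weight, so $A$ fixes the all-ones vector. If $r>1$, the first column $v$ of $A$ therefore has a zero entry, say the $j$-th. Then $u=v+e_j$ has even weight and $T_uv=e_j$. The other columns of $T_uA$ are orthogonal to $e_j$, so we can delete row $j$ and column 1 and repeat. This yields
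$$A=T_{u_1}\cdots T_{u_{r-1}}P$$
with $P$ a permutation matrix. We may thus take the first family to be the standard crosscaps, and the second to be their images under $r-1$ explicit Dehn twists. For the extended Hamming code, $A=T_{(1,1,1,1)}$ and one twist suffices.

## 3. Proof of Theorem 2

Now let $\tau$ be any involution with $k>0$ fixed points on a closed connected oriented 3-manifold $M$.

We use two standard facts about spin structures [LM, Chapter II]. An oriented manifold is spin exactly when $w_2=0$. In that case $H^1$ acts freely and transitively on the isomorphism classes of its spin structures.

Recall also that a closed surface $F$ in an oriented 4-manifold $X$ has an integer *normal Euler number* $e(F)$, whether or not $F$ is orientable. It is the sum of the local indices of any normal vector field that is defined and nonzero outside a finite set. If $\nu$ is the normal bundle, then $w_1(\nu)=w_1(F)$ and $w_2(F)=w_1(F)^2$. The Whitney formula therefore gives $w_2(X)|_F=w_2(\nu)$, that is,
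$$\langle w_2(X),[F]\rangle=e(F)\bmod 2.\tag{2}$$

### The 4-manifold

The involution $\iota(x,\lambda)=(\tau x,\bar\lambda)$ of $M\times S^1$ has the $2k$ fixed points $(x_i,\pm1)$. On a neighbourhood of $D_i$, take oriented coordinates $(z,t)\in\mathbb C\times\mathbb R$ in which $\tau=-\mathrm{id}$ and $D_i$ is the unit ball. Write $\lambda=\pm e^{\mathrm i\theta}$ and $w=t+\mathrm i\theta$. Then $(z,w)$ are oriented complex coordinates near $(x_i,\pm1)$ in which $\iota=-\mathrm{id}$.

Blow up these $2k$ points to obtain a manifold $Z$. In the blow-up chart $(z,u)$, where $w=zu$, the involution becomes $(z,u)\mapsto(-z,u)$, and the other chart is symmetric. So
$$N=Z/\iota$$
is a smooth oriented 4-manifold with local coordinates $(z^2,u)$.

This construction replaces each cone on $\mathbb{RP}^3$ in $(M\times S^1)/\iota$ by the disc bundle of Euler number $-2$ over an *exceptional sphere*. Thus $N$ is the manifold $N(M,\tau)$ of [KP]. By definition, $\tau$ is a Spin-involution when $N$ is spin.

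Let $U_\pm\subset N$ be the open subset coming from $M\times(S^1\setminus\{\mp1\})$. Each of these two sets contains $k$ exceptional spheres.

**Lemma 5.** *For each $\alpha\in H_2(W,\partial W)$ one can choose a closed surface $F_\alpha\subset U_+$ with*
$$e(F_\alpha)=-\tfrac12|\partial\alpha|,$$
*such that these surfaces and the exceptional spheres in $U_+$ span $H_2(U_+)$.*

*Proof. Construction.* Put $c=\partial\alpha$. The Poincaré dual of $\alpha$ restricts nontrivially to the $i$-th boundary component exactly when $c_i=1$. Represent it by a map $f:W\to\mathbb{RP}^n$ with $n$ large. We may assume that near the $i$-th boundary component $f$ is the constant $[1:0:\dots:0]$ if $c_i=0$, and is $[t:\operatorname{Re}z:\operatorname{Im}z:0:\dots:0]$ if $c_i=1$.

Perturb $f$ away from the boundary to be transverse to the hyperplane on which the first coordinate vanishes. The preimage of this hyperplane is a surface representing $\alpha$. Take its full preimage in $M$ and add the discs $\{t=0\}\subset D_i$ for which $c_i=1$. The result is a closed $\tau$-invariant surface $\Sigma\subset M$ through exactly $|c|$ fixed points.

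Near each of these points, $\Sigma\times\{1\}$ is the line $w=0$. Its proper transform $\Sigma'\subset Z$ is given there by $u=0$. So $F_\alpha=\Sigma'/\iota$ is a smooth closed surface in $U_+$.

*Euler number.* The normal field $\partial/\partial\theta$ along $\Sigma\times\{1\}$ is nowhere zero. In the normal coordinate $u=w/z$ of $\Sigma'$ it equals $\mathrm i/z$, which has index $-1$ at $z=0$. Hence $e(\Sigma')=-|c|$.

The local form $(z,u)\mapsto(z^2,u)$ of the quotient map shows that the normal bundle of $\Sigma'$ is the pullback of that of $F_\alpha$. A generic normal field on $F_\alpha$ has no zeros at the branch points. Each of its zeros lifts to two zeros of the same sign, because $Z\to N$ preserves orientation. Thus $e(\Sigma')=2e(F_\alpha)$.

*Spanning.* Let $E$ be the union of the exceptional spheres in $U_+$. Collapsing each of them to a point gives $\big(M\times(S^1\setminus\{-1\})\big)/\iota$, which deformation retracts onto $M/\tau$. The space $M/\tau$ is $W$ with each boundary component coned off. By excision,
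$$H_2(U_+,E)\cong H_2(M/\tau,\{x_1,\dots,x_k\})\cong H_2(W,\partial W).$$
By construction these isomorphisms send $[F_\alpha]$ to $[\Sigma/\tau]$ and then to $\alpha$. The exact sequence $H_2(E)\to H_2(U_+)\to H_2(U_+,E)$ finishes the proof. ∎

**Lemma 6.** *$N$ is spin if and only if $U_+$ is spin.*

*Proof.* A spin structure on $N$ restricts to $U_+$. Conversely, let $s_+$ be a spin structure on $U_+$. Pull it back to
$$\Omega=\big(M\times(S^1\setminus\{-1\})\big)\setminus\{(x_1,1),\dots,(x_k,1)\}.$$
Deleting finitely many points from a 4-manifold does not change $H^1$, so $H^1(\Omega)=H^1(M)$. The pullback is therefore determined by its restriction $\sigma$ to the slice $M\times\{\mathrm i\}$. It is the product of $\sigma$ with the framing $\partial/\partial\theta$.

The half-turn $(x,\lambda)\mapsto(x,-\lambda)$ commutes with $\iota$ and preserves this product spin structure on $M\times S^1$. It is the identity in the coordinates $(z,w)$, so it induces an orientation-preserving diffeomorphism $U_+\to U_-$. This carries $s_+$ to a spin structure $s_-$ on $U_-$ whose pullback is the same product structure.

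The overlap $U_+\cap U_-$ is the diffeomorphic image of $M\times\{\lambda\in S^1:\operatorname{Im}\lambda>0\}$. There both $s_+$ and $s_-$ are the product structure given by $\sigma$, so they glue to a spin structure on $N$. ∎

*Proof of Theorem 2.* By Lemma 6, $N$ is spin exactly when $w_2$ vanishes on $H_2(U_+)$. By (2), $w_2$ vanishes on the exceptional spheres, which have $e=-2$. By (2) and Lemma 5, it therefore vanishes on all of $H_2(U_+)$ exactly when $|\partial\alpha|/2$ is even for every $\alpha\in H_2(W,\partial W)$. The classes $\partial\alpha$ are precisely the words of $C(M,\tau)$, so this says that the code is doubly even. ∎
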